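# A short proof of the compressible Euler limit for the Boltzmann–Fermi–Dirac equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Zhou justified the Hilbert expansion of the hard-sphere Boltzmann–Fermi–Dirac equation around a smooth compressible Euler flow. We give a short proof of their theorem, with the same expansion, norms and rates. Our remainder estimate uses no spectral gap, no micro–macro decomposition, no trilinear $L^2$ estimate and no iterated Duhamel formula. The Hilbert coefficients are controlled by one application of the Fredholm alternative. The proof includes existence, uniqueness and the bounds $0\le F\le1$. It also removes their hypothesis (H) and allows initial remainders larger by a factor of order $1/\varepsilon$.

## 1. Introduction

### 1.1 Setting and theorem

Let $x,v\in\mathbb R^3$, $D=\partial_t+v\cdot\nabla_x$ and $\langle v\rangle=1+|v|$. The equation is

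$$\varepsilon DF=\mathcal C(F):=\int q(F,F_*,F',F'_*)\,d\sigma. \tag{1.1}$$

Here $d\sigma=|(v_*-v)\cdot\omega|\,d\omega\,dv_*$ on $\mathbb S^2\times\mathbb R^3$, $v'=v+((v_*-v)\cdot\omega)\omega$, $v'_*=v+v_*-v'$, and

$$q(a_1,a_2,a_3,a_4)=a_3a_4(1-a_1)(1-a_2)-a_1a_2(1-a_3)(1-a_4).$$

The quartic terms cancel, so $q$ is cubic.

Put $\psi=(1,v,|v|^2/2)$. We parametrize the equilibria by $\alpha\in\mathbb R^5$:

$$\mu=\mu_\alpha=\frac1{1+e^{-\alpha\cdot\psi}},\qquad \alpha\cdot\psi=\mathfrak f-\frac{|v-u|^2}{2T},\qquad m=\mu(1-\mu).$$

The Euler system for $\rho=\int\mu\,dv$, $u$ and $\mathcal E=\frac13\int|v-u|^2\mu\,dv$ is $\int\psi\,D\mu\,dv=0$.

Let $L=-\mathcal C'(\mu)$ and $F_0=\mu$. The Hilbert coefficients are defined by

$$LF_n=\Gamma_n-DF_{n-1}\qquad(n=1,2,3), \tag{1.2}$$

where

$$\Gamma_1=0,\qquad \Gamma_2=\tfrac12\mathcal C''(\mu)[F_1,F_1],\qquad \Gamma_3=\mathcal C''(\mu)[F_1,F_2]+\tfrac16\mathcal C'''[F_1,F_1,F_1].$$

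Write $F_n=m\,\beta_n\cdot\psi+F_n^\perp$ with $\int\psi F_n^\perp dv=0$. As in [JZ], we prescribe $\beta_1(0)$ and $\beta_2(0)$, and we take $\beta_3=0$. The variables $(\rho_n,u_n,\theta_n)$ of [JZ] are the coordinates of $\beta_n$ in a basis that depends smoothly on $\alpha$.

Fix $T_m>0$ and $l>4$. For $p\ge0$ and functions of $v$, set

$$\gamma_p=\langle v\rangle^{-p}e^{-|v|^2/(4T_m)},\qquad |R|_p=\sup_v\frac{|R|}{\gamma_p},\qquad (R,\tilde R)_\mu=\int\frac{R\tilde R}{m}\,dv,\qquad |R|_\mu^2=(R,R)_\mu .$$

Let $X_p$ and $Y$ be the spaces with norms $|\cdot|_p$ and $|\cdot|_\mu$. For functions of $(x,v)$, set

$$\|R\|_2=\big\|\,|R|_\mu\big\|_{L^2_x},\qquad \|R\|_\infty=\sup_x|R|_l .$$

These are the two norms of [JZ], up to constants, because their global weight $\sqrt{\mu_F(1-\mu_F)}$ is comparable to $\gamma_0$. Suprema in $x$ and $v$ are essential suprema.

Let $\mathcal H^s$ consist of the functions on $[0,\tau]\times\mathbb R^3$ whose space-time derivatives of order at most $s$ lie in $L^\infty_tL^2_x$. A *solution* of (1.1) is a function with $0\le F\le1$ and $\sup_t\|F\|_\infty<\infty$ that satisfies (1.1) along almost every characteristic.

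**Theorem 1.** *Let $s_1\ge3$ and $s_0\ge s_1+2$ be integers. Assume the following.*

**(A1)** *The moments $(\rho,u,\mathcal E)$ of $\mu$ solve the Euler system and differ from a constant state by an element of $C([0,\tau];H^{s_0})$. The function $\mathfrak f$ is bounded, and $T_m<\inf T\le\sup T<2T_m$.*

**(A2)** *$\beta_1(0),\beta_2(0)\in H^{s_1}$. If $s_1\le4$, then also $\beta_2\in\mathcal H^3$.*

*Then there are $\varepsilon_0,C>0$, depending only on $\tau$, $l$ and the bounds in (A1) and (A2), with the following property. Suppose that*

$$0\le F^{\rm in}=\mu(0)+\sum_{n=1}^3\varepsilon^nF_n(0)+\varepsilon^3F_R^{\rm in}\le1,\qquad \|F_R^{\rm in}\|_2+\varepsilon^{3/2}\|F_R^{\rm in}\|_\infty\le E,$$

*and that $0<\varepsilon\le\varepsilon_0/(1+E)$. Then (1.1) has a unique solution on $[0,\tau]$ with datum $F^{\rm in}$. It satisfies*

$$0\le F=\mu+\sum_{n=1}^3\varepsilon^nF_n+\varepsilon^3F_R\le1,\qquad \sup_{[0,\tau]}\big(\|F_R\|_2+\varepsilon^{3/2}\|F_R\|_\infty\big)\le C(1+E).$$

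For fixed $E$ and $l\ge9$ this is [JZ, Theorem 1.1], and it gives $F-\mu=O(\varepsilon)$ in both norms. Numbering in [JZ] refers to the arXiv version.

The last clause of (A2) is part of the set-up of [JZ]. Their Theorem 2.2 constructs $\beta_2$ under an assumed bound on its source term, and that bound gives $\beta_2\in\mathcal H^{s_1}\subset\mathcal H^3$. Their Theorem 1.1 does not repeat this assumption. We need no such assumption for $s_1\ge5$. Section 7 shows that for $s_1=3,4$ the statement is false if the clause is dropped.

### 1.2 Previous work and what is new

For the classical Boltzmann equation, Caflisch [Ca] justified the Hilbert expansion and introduced the auxiliary global Maxwellian. Guo, Jang and Jiang [GJJ] treated nonzero initial remainders by Guo's $L^2$–$L^\infty$ method [Gu]. Jiang, Luo and Tang [JLT] gave full proofs of the decay of $L^{-1}$ and of its parameter derivatives.

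For fermions, Zakrevskiy [Za] derived the Euler limit formally. Jiang and Zhou [JZ] proved it by adapting [GJJ], using the coercivity and trilinear estimates of [JXZ]. Theirs is the only proof I know. Sampaio's recent work [Sa] treats the acoustic and Stokes–Fourier limits of weak solutions.

We keep from [GJJ] the plan of estimating each norm in terms of the other, and the velocity cut at $|v|\sim\varepsilon^{-1/2}$. The main steps are replaced as follows.

| In [JZ] | Here |
|---|---|
| Spectral gap and micro–macro decomposition of the remainder | An inequality that uses only $L\ge0$ and a kernel bound (Lemma 3) |
| Bilinear and trilinear $L^2$ estimates, applied term by term | One mean value inequality and one Cauchy–Schwarz inequality |
| Double Duhamel formula, split into four cases | One Duhamel formula and the integrability of $s^{-3/4}$ at $0$ |
| Weighted coercivity, commutator estimates for $L^{-1}$, and separate bounds for each $F_n$ | Smoothness of operator inversion between two fixed Banach spaces (Lemma 6) |
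| Hypothesis (H) and explicit symmetrizers | Positivity of one Gram matrix |
| Existence by reference to [Ca] | A direct contraction that preserves $0\le F\le1$ (Lemma 5) |

Several ingredients are classical. The kernel bound goes back to Carleman and Grad [Gr]. The change of variables $v\mapsto x-sv$ is the dispersion estimate of [BD], and mixed norms $L^\infty_xL^1_v$ are used for the Boltzmann equation in [DHWY]. Estimating collision terms against the dissipation is in the spirit of [BGL]. The variables $\alpha$ are Godunov's entropy variables [Go]. The preservation of $0\le F\le1$ was exploited by Dolbeault [Do].

### 1.3 Standard facts used

We use no lemma from [JZ] or [JXZ]. Besides elementary functional analysis, we use these textbook facts.

**(F1)** [CIP, §3.1] The measure $d\sigma\,dv$ is invariant under $v\leftrightarrow v_*$ and under $(v,v_*)\leftrightarrow(v',v'_*)$. Put $[\phi]=\phi+\phi_*-\phi'-\phi'_*$. A measurable $\phi$ satisfies $[\phi]=0$ a.e. if and only if $\phi=\beta\cdot\psi$ for some $\beta\in\mathbb R^5$.

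**(F2)** [Ka, Ma] For $s\ge2$, $\mathcal H^s$ embeds in $L^\infty$, multiplies $\mathcal H^j$ for $j\le s$, and is stable under smooth maps that fix $0$. Let $A_0,\dots,A_3$ be symmetric matrices that differ from constants by elements of $\mathcal H^{s_0}$, with $s_0\ge5$ and $A_0\ge c>0$. For $1\le s\le s_0-1$, the system $\partial_t(A_0\beta)+\sum_j\partial_j(A_j\beta)=g\in\mathcal H^s$ with $\beta(0)\in H^s$ has a unique solution in $\mathcal H^s$, with the corresponding bound.

**(F3)** [GM, Ch. 4] This is used only when $s_1=3$. Let the matrices $B_{jk}\in W^{3,\infty}(\mathbb R^3)$ satisfy $\sum\xi_j\xi_k\,\zeta\cdot B_{jk}\zeta\ge c|\xi|^2|\zeta|^2$. If $b\in H^1$ and $\sum\partial_j(B_{jk}\partial_kb)\in H^s$ with $s\in\{1,2\}$, then $b\in H^{s+2}$, with the corresponding bound.

## 2. Equilibria and the collision operator

Define the symmetric matrices

$$A_0(\alpha)=\int\psi\otimes\psi\,m\,dv,\qquad A_j(\alpha)=\int v_j\,\psi\otimes\psi\,m\,dv .$$

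The smooth map $\alpha\mapsto\int\psi\mu_\alpha\,dv$ is defined on the half-space $\{T>0\}$, and its Jacobian is the positive definite Gram matrix $A_0$. It is therefore injective, and its inverse is $C^\infty$. So $\mathfrak f$ is a smooth function of $(\rho,\mathcal E)$, which is hypothesis (H) of [JZ].

The Euler equations express time derivatives through space derivatives. Hence (A1) gives $\alpha-\bar\alpha\in\mathcal H^{s_0}$ for a constant $\bar\alpha$. In particular $\partial\alpha:=\nabla_{t,x}\alpha$ is bounded in $L^2_x\cap L^\infty_x$.

By (A1), $\alpha(t,x)$ stays in a compact subset of $\Omega=\{\alpha:T_m<T<2T_m\}$. Uniformly on such sets,

$$1-\mu\ge c,\qquad m\simeq\mu\simeq e^{-|v-u|^2/(2T)},\qquad \mu\le C_p\gamma_p,\qquad \gamma_0\le Ce^{-c|v|^2}\sqrt m . \tag{2.1}$$

In particular $X_p\subset Y$.

### Pointwise bounds

Let $\gamma=\gamma_p$. Energy conservation gives $\langle v\rangle\le\langle v'\rangle\langle v'_*\rangle$, and hence

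$$\gamma'\gamma'_*\le\gamma\,e^{-|v_*|^2/(4T_m)},\qquad \int(\gamma\gamma_*+\gamma'\gamma'_*)\,d\sigma\le C\langle v\rangle\gamma . \tag{2.2}$$

Every monomial of $q$ contains $a_1a_2$ or $a_3a_4$. So $\mathcal C:X_p\to X_{p-1}$ is a continuous cubic polynomial for $p\ge1$.

Every monomial of $\partial_1q=-a_2(1-a_3-a_4)-a_3a_4$ contains $a_2$ or $a_3a_4$, and $\gamma'\gamma'_*\le\gamma_*$. The other derivatives are symmetric to this one. Thus, if the four arguments are $O(\gamma),O(\gamma_*),O(\gamma'),O(\gamma'_*)$, then

$$|\partial_1q|\le C\gamma_*,\qquad|\partial_2q|\le C\gamma,\qquad|\partial_3q|\le C\gamma'_*,\qquad|\partial_4q|\le C\gamma'. \tag{2.3}$$

For the same reason, if each argument changes by at most $\theta\le1$ times its weight, then each derivative changes by at most $C\theta$ times its bound in (2.3).

**Lemma 2.** *Let $p>4$, $\gamma=\gamma_p$ and $k_p(z)=|z|^{-1}\langle z\rangle^{2-p}\in L^1\cap L^2$. For $W=1/\gamma_0$ and for $W=m^{-1/2}$,*

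$$W\int\big(\gamma|R_*|+\gamma'_*|R'|+\gamma'|R'_*|\big)\,d\sigma\le C\,k_p*(W|R|).$$

*Moreover, $\int\gamma'\gamma'_*\,d\sigma\le C\gamma$.*

*Proof.* Replace $m^{-1/2}$ by the comparable weight $e^{|v-u|^2/(4T)}$. In both cases $WW_*=W'W'_*$, $W\gamma\le C\langle v\rangle^{-p}$ and $W^{-1}\le Ce^{-c|v|^2}$. With $h=W|R|$, the left side is therefore at most

$$C\int e^{-c|v_*|^2}\big(\langle v\rangle^{-p}h_*+\langle v'_*\rangle^{-p}h'+\langle v'\rangle^{-p}h'_*\big)\,d\sigma .$$

For the first term, use $|v-v_*|\langle v\rangle^{-p}e^{-c|v_*|^2}\le Ck_p(v-v_*)$.

For the other two, write $v'=v+z$, $v'_*=v+y$ and $v_*=v+y+z$, with $y\perp z$. Polar coordinates in $z$ give

$$d\sigma=2|z|^{-1}\,d^2y\,d^3z=2\,\delta(y\cdot z)\,d^3y\,d^3z .$$

This is symmetric in $y$ and $z$, so the two terms are equal. We have $\langle z\rangle\le\langle v_*\rangle\langle v'_*\rangle$, and the integral of a Gaussian over a plane is bounded independently of the plane. Hence, for every $j\ge0$ and $h\ge0$,

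$$\int e^{-c|v_*|^2}\langle v'_*\rangle^{-j}h'\,d\sigma\le C_j\int|z|^{-1}\langle z\rangle^{-j}h(v+z)\,dz. \tag{2.4}$$

Taking $j=p$ proves the first claim.

Since $\max(|v'|,|v'_*|)\ge|v|/2$, we have $\gamma'\gamma'_*\le C\gamma\,e^{-c|v_*|^2}(\langle v'\rangle^{-p}+\langle v'_*\rangle^{-p})$. The second claim follows from (2.4) with $j=0$ and $h=\langle v\rangle^{-p}$. ∎

### The linearized operator

Suppose $e(v,v_*,\omega)$ is even under the first symmetry in (F1) and odd under the second, as the collision integrand is. Then

$$\iint e\,\phi\,d\sigma\,dv=\frac14\iint e\,[\phi]\,d\sigma\,dv. \tag{2.5}$$

In particular $\int\psi\,\mathcal C(F)\,dv=0$, and the same holds for all derivatives of $\mathcal C$.

At $F=\mu$ the two products in $q$ have a common value $\mathcal N\simeq mm_*$, which is invariant under both symmetries. Logarithmic differentiation gives $LR=\int\mathcal N\,[R/m]\,d\sigma$. By (2.5),

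$$(LR,\tilde R)_\mu=\frac14\iint\mathcal N\,[R/m]\,[\tilde R/m]\,d\sigma\,dv \tag{2.6}$$

whenever $\langle v\rangle^{1/2}R,\ \langle v\rangle^{1/2}\tilde R\in Y$. So $L$ is symmetric and nonnegative, and its kernel is $\{m\,\beta\cdot\psi\}$.

Write $L=\nu-K$, where $\nu=m^{-1}\int\mathcal N\,d\sigma\simeq\langle v\rangle$ and $K$ collects the terms in $R_*,R',R'_*$. Since $\mu$ lies in every $X_p$, (2.3) and Lemma 2 apply with every exponent. The coordinates in the proof of Lemma 2 exhibit $K$ as an integral operator, and

$$m^{-1/2}|KR|\le C\,k_6*(m^{-1/2}|R|). \tag{2.7}$$

We also have

$$|KR|_\mu\le C|R|_\mu,\qquad \sup_v|KR|\le C|R|_\mu,\qquad |KR|_p\le C_p|R|_p . \tag{2.8}$$

The first two bounds follow from (2.7) and $k_6\in L^1\cap L^2$. For the third, use Lemma 2 with $W=1/\gamma_0$ and exponent $p+5$, together with $\langle v\rangle^p\le\langle z\rangle^p\langle v-z\rangle^p$.

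The next lemma replaces the spectral gap.

**Lemma 3.** *Let $N\ge1$ and $w=\min(\langle v\rangle,N)$. For $R\in X_0$, with $C$ independent of $N$,*

$$I:=\int\nu w^2\frac{R^2}m\,dv\le CN^2(LR,R)_\mu+C|R|_\mu^2 .$$

*Proof.* We have $I=(LR,w^2R)_\mu+(KR,w^2R)_\mu$.

By (2.8), $(L(w^2R),w^2R)_\mu\le CN^2I$. The Cauchy–Schwarz inequality for the nonnegative form (2.6) therefore bounds the first term by $\frac14I+CN^2(LR,R)_\mu$.

For the second term, note that $w(v)\le\langle z\rangle w(v-z)$ and $\langle z\rangle k_6\in L^1$. So (2.7) bounds it by $C|wR|_\mu^2$. This is at most $\frac14I+C'|R|_\mu^2$, because $\nu\ge c\langle v\rangle$ and $w\le\langle v\rangle$. ∎

## 3. Stability

In this section and the next, $\gamma=\gamma_l$.

**Proposition 4.** *Assume (A1), and let $\varepsilon$ be small. On $[0,t_1]\subset[0,\tau]$, let $F$ solve (1.1) and let $DG=\varepsilon^{-1}\mathcal C(G)+S$. Suppose that $\|F-\mu\|_\infty\le\sqrt\varepsilon$ and $\|G-\mu\|_\infty\le\sqrt\varepsilon$ there. Put $R=F-G$, $M_2=\sup_t\|R\|_2$ and $M_\infty=\sup_t\|R\|_\infty$. Then, with $C$ independent of $\varepsilon$ and $t_1$,*

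$$M_2\le C\Big(\|R(0)\|_2+\sup_t\|S\|_2+\varepsilon^2M_\infty\Big), \tag{3.1}$$

$$M_\infty\le C\Big(\|R(0)\|_\infty+\varepsilon\sup_t\|S/\langle v\rangle\|_\infty+\varepsilon^{-3/2}M_2\Big). \tag{3.2}$$

*Proof.* In each estimate we may assume that the right side is finite. Put $r(t,x)=|R(t,x,\cdot)|_\mu$. The equation for $R$ is

$$\varepsilon DR+LR=Q-\varepsilon S,\qquad Q=\int e\,d\sigma,\qquad e=q(F)-q(G)-dq(\mu)R,$$

where $q(F)$ abbreviates $q(F,F_*,F',F'_*)$. The mean value theorem and the sentence after (2.3) give

$$|e|\le C\sqrt\varepsilon\,\big(\gamma_*|R|+\gamma|R_*|+\gamma'_*|R'|+\gamma'|R'_*|\big). \tag{3.3}$$

**Proof of (3.1).** By (F1), the four terms of (3.3) contribute equally to the next integral. So, by (2.1),

$$\iint\frac{e^2}{\mathcal N}\,d\sigma\,dv\le C\varepsilon\iint\frac{\gamma_*^2}{m_*}\frac{R^2}m\,d\sigma\,dv\le C\varepsilon\int\langle v\rangle\frac{R^2}m\,dv .$$

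The function $e$ has the symmetries required in (2.5). Hence (2.5), (2.6) and Cauchy–Schwarz give

$$2|(Q,R)_\mu|\le(LR,R)_\mu+C\varepsilon\int\langle v\rangle\frac{R^2}m\,dv .$$

Let $\chi=e^{-\lambda|x|}$ with $0<\lambda\le1$. This factor makes all integrals below converge absolutely. We have $|D\log\chi|\le\langle v\rangle$ and $|D\log m|\le C|\partial\alpha|\langle v\rangle^3$. Therefore

$$\frac1\chi\int D\Big(\chi\frac{R^2}m\Big)dv\le-\frac1\varepsilon(LR,R)_\mu+C\int\big(\langle v\rangle+|\partial\alpha|\langle v\rangle^3\big)\frac{R^2}m\,dv+2|S|_\mu r .$$

With $w$ as in Lemma 3,

$$\langle v\rangle+|\partial\alpha|\langle v\rangle^3\le C\nu w^2+N^{-4}|\partial\alpha|\langle v\rangle^7 .$$

Also $\int\langle v\rangle^7R^2m^{-1}dv\le CM_\infty r$, by (2.1). Apply Lemma 3 with $N^2=\kappa/\varepsilon$, where the constant $\kappa$ is small enough that the multiples of $(LR,R)_\mu$ have a nonpositive sum. This yields

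$$\int D\Big(\chi\frac{R^2}m\Big)dv\le C\chi\big(r^2+|S|_\mu^2+\varepsilon^4M_\infty^2|\partial\alpha|^2\big).$$

Integrate in $x$, apply Gronwall's lemma to $\int\chi r^2dx$, and let $\lambda\to0$. This proves (3.1).

**Proof of (3.2).** By (3.3) and (2.2), $|Q|\le C\sqrt\varepsilon M_\infty\langle v\rangle\gamma$. For every $\eta>0$,

$$|KR|/\gamma\le\eta\langle v\rangle M_\infty+C_\eta r .$$

Indeed, use the third bound of (2.8) where $\langle v\rangle\ge C/\eta$, and the second bound elsewhere.

Now integrate $(\varepsilon D+\nu)R=KR+Q-\varepsilon S$ along characteristics, using $\nu\ge c\langle v\rangle$. With $d=\|R(0)\|_\infty+\varepsilon\sup_t\|S/\langle v\rangle\|_\infty$, we get

$$\frac{|R|}\gamma\le Cd+C(\eta+\sqrt\varepsilon)M_\infty+C_\eta J,\qquad J=\frac1\varepsilon\int_0^te^{-cs/\varepsilon}\,r(t-s,x-sv)\,ds. \tag{3.4}$$

Let $\bar r=\sup_{t,x}r$. It is finite because $r\le CM_\infty$. Since $J\le C\bar r$, (3.4) with one fixed small $\eta$ gives

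$$M_\infty\le C(d+\bar r). \tag{3.5}$$

It remains to bound $\bar r$. The substitution $v\mapsto x-sv$ gives

$$\|r(t-s,x-sv)\|_{L^4_v}=s^{-3/4}\|r(t-s)\|_{L^4_x}\le s^{-3/4}(\bar rM_2)^{1/2}.$$

The function $s^{-3/4}$ is integrable at $0$. So Minkowski's inequality gives $\|J\|_{L^4_v}\le C\varepsilon^{-3/4}(\bar rM_2)^{1/2}$.

Multiply (3.4) by $\gamma/\sqrt m$, which is bounded in $L^2_v\cap L^4_v$. Take the $L^2_v$ norm and use (3.5):

$$\bar r\le Cd+C(\eta+\sqrt\varepsilon)(d+\bar r)+C_\eta\big(\bar r\,\varepsilon^{-3/2}M_2\big)^{1/2}.$$

For small $\eta$ and $\varepsilon$, this gives $\bar r\le C(d+\varepsilon^{-3/2}M_2)$. Together with (3.5), it proves (3.2). ∎

## 4. Local existence and uniqueness

**Lemma 5.** *Assume (A1) and $\varepsilon\le1$. Let $0\le F(t_0)\le1$ and $\|F(t_0)-\mu(t_0)\|_\infty\le\frac12\sqrt\varepsilon$. Then (1.1) has a solution on $[t_0,t_0+c\varepsilon^{3/2}]\cap[0,\tau]$ with $\|F-\mu\|_\infty\le\sqrt\varepsilon$, where $c>0$ is independent of $t_0$ and $\varepsilon$. Any two solutions with the same datum coincide.*

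*Proof.* Let $\mathcal B$ be the set of functions on this interval with $0\le F\le1$ and $\|F-\mu\|_\infty\le\sqrt\varepsilon$. It is complete for the weaker norm $\sup_{t,x}|\cdot|_0$. For $F\in\mathcal B$, let $\tilde F$ be the solution, with the given datum, of the linear equation

$$\varepsilon D\tilde F=\int q(\tilde F,F_*,F',F'_*)\,d\sigma=g_F-\nu_F\tilde F,$$

where

$$g_F=\int F'F'_*(1-F_*)\,d\sigma,\qquad \nu_F=g_F+\int F_*(1-F')(1-F'_*)\,d\sigma .$$

Since $0\le g_F\le\nu_F$, we have $0\le\tilde F\le1$.

By Lemma 2, $g_F\le C\gamma$. Also $\nu_F\le C\langle v\rangle$. So, by (2.1),

$$(\varepsilon D+\nu_F)(\tilde F-\mu)=g_F-\nu_F\mu-\varepsilon D\mu=O(\gamma).$$

Thus $\|\tilde F-\mu\|_\infty\le\frac12\sqrt\varepsilon+C(t-t_0)/\varepsilon$, and $\tilde F\in\mathcal B$ if $c$ is small.

For $F,G\in\mathcal B$,

$$(\varepsilon D+\nu_F)(\tilde F-\tilde G)=\int\big(q(\tilde G,F_*,F',F'_*)-q(\tilde G,G_*,G',G'_*)\big)\,d\sigma .$$

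By (2.3) and Lemma 2, the right side has $X_0$ norm at most $C|F-G|_0$. Hence

$$\sup_x|(\tilde F-\tilde G)(t)|_0\le\frac C\varepsilon\int_{t_0}^t\sup_x|(F-G)(s)|_0\,ds .$$

So $F\mapsto\tilde F$ is a contraction if $c$ is small.

The last inequality also holds for any two solutions $F=\tilde F$ and $G=\tilde G$ with the same datum, with $C$ depending on their norms. Gronwall's lemma gives uniqueness. ∎

## 5. The Hilbert coefficients

Let $X_p^0=\{R\in X_p:\int\psi R\,dv=0\}$. This space does not depend on $\alpha$.

**Lemma 6.** *For $p\ge1$ and $\alpha\in\Omega$, the map $L_\alpha:X_p^0\to X_{p-1}^0$ is an isomorphism. Its inverse is a $C^\infty$ function of $\alpha$.*

*Proof.* The map is injective, because the kernel of $L$ is $\{m\,\beta\cdot\psi\}$ and $A_0>0$.

For surjectivity, split $\nu^{-1}K=K_1+K_2$, where $K_1=\mathbf 1_{|v|\le N}\,\nu^{-1}K$. By (2.8), for large $N$ the operator $K_2$ has norm $O(1/N)\le\frac12$ on both $Y$ and $X_p$. By (2.7) and (2.8), $K_1$ is Hilbert–Schmidt on $Y$ and maps $Y$ into $X_p$. In particular $\nu^{-1}K$ is compact on $Y$.

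Let $S\in X_{p-1}^0$. The adjoint of $1-\nu^{-1}K$ on $Y$ is $1-K\nu^{-1}$. Its kernel is $\{\nu m\,\beta\cdot\psi\}$, which is orthogonal to $S/\nu$. By the Fredholm alternative, there is $R\in Y$ with $R-\nu^{-1}KR=S/\nu$. Then

$$R=\sum_{j\ge0}K_2^{\,j}\,(S/\nu+K_1R)\in X_p .$$

Subtracting a suitable $m\,\beta\cdot\psi$ puts $R$ in $X_p^0$.

Finally, each $\alpha$-derivative of $\mu_\alpha$ is bounded by a polynomial in $|v|$ times $\mu_\alpha$. By (2.1), $\alpha\mapsto\mu_\alpha\in X_p$ is smooth. Since $\mathcal C$ is a continuous polynomial, $L_\alpha=-\mathcal C'(\mu_\alpha)$ is smooth in operator norm, and so is its inverse. ∎

Define

$$\Lambda_\alpha S=L_\alpha^{-1}\Big(S-m\,\psi\cdot A_0^{-1}\!\int\psi S\,dv\Big).$$

This is a smooth family of operators $X_{p-1}\to X_p$, and it annihilates the functions $m\,\beta\cdot\psi$. For a polynomial $\phi$ and $g=\Lambda(m\phi)$,

$$\int\phi\,\Lambda(m\phi)\,dv=(Lg,g)_\mu>0\qquad\text{unless }\phi=\beta\cdot\psi\text{ for some }\beta . \tag{5.1}$$

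**Proposition 7.** *Under (A1) and (A2), the functions $|F_n|_l$, $n=1,2,3$, are bounded in $L^\infty_t(L^2_x\cap L^\infty_x)$, and $\sup_t\|DF_3\|_2\le C$.*

*Proof.* Let $\mathcal F^s$ be the class of finite sums of terms $a(t,x)\,\Phi(\alpha(t,x))$, where $a\in\mathcal H^s$ and $\Phi:\Omega\to X_p$ is smooth for every $p$. By Lemma 6, the chain rule and (F2), the following hold for $s\le s_0-1$:

- $\Lambda$ preserves $\mathcal F^s$.
- $D$ maps $\mathcal F^s$ into $\mathcal F^{s-1}$ if $s\ge1$, and $D\mu\in\mathcal F^{s_0-1}$.
- $\mathcal C''(\mu)$ and $\mathcal C'''$ preserve $\mathcal F^s$ if $s\ge2$.
- Velocity moments map $\mathcal F^s$ into $\mathcal H^s$.

Since $\int\psi\,\Gamma_n\,dv=0$, equation (1.2) is equivalent to

$$F_n^\perp=\Lambda(\Gamma_n-DF_{n-1}),\qquad\int\psi\,DF_{n-1}\,dv=0 .$$

The moment condition on $F_0$ is the Euler system. The conditions on $F_1$ and $F_2$ are the symmetric hyperbolic systems

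$$\partial_t(A_0\beta_n)+\sum_j\partial_j(A_j\beta_n)=-\sum_j\partial_j\int v_j\psi F_n^\perp\,dv\qquad(n=1,2). \tag{5.2}$$

Using (F2), we obtain in turn

$$F_1^\perp\in\mathcal F^{s_1+1},\qquad\beta_1\in\mathcal H^{s_1},\qquad F_2^\perp\in\mathcal F^{s_1-1},\qquad\beta_2\in\mathcal H^{s_1-2}.$$

In view of (A2), $\beta_2\in\mathcal H^3$ in all cases. If $s_1\ge4$, then $F_1,F_2\in\mathcal F^3$ and so $F_3\in\mathcal F^2$. This proves the proposition for $s_1\ge4$.

*The endpoint $s_1=3$.* Here $F_1,F_2\in\mathcal F^2$ and $F_3\in\mathcal F^1$, so only the boundedness of $F_3$ remains. Write $\psi=(1,\hat\psi)$, and let $b$ be the last four components of $\beta_1$. Since $\Lambda$ annihilates $m\psi$,

$$F_2^\perp+\sum_k\Lambda(mv_k\hat\psi)\cdot\partial_kb\in\mathcal F^3 .$$

So (5.2) and $\beta_2\in\mathcal H^3$ give

$$\sum_{j,k}\partial_j(B_{jk}\partial_kb)\in\mathcal H^2,\qquad B_{jk}=\int v_j\hat\psi\otimes\Lambda(mv_k\hat\psi)\,dv .$$

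For nonzero $\xi$ and $\zeta$, the polynomial $(\xi\cdot v)(\zeta\cdot\hat\psi)$ is either cubic or a quadratic form of rank one or two. It is therefore not of the form $\beta\cdot\psi$. By (5.1) and compactness, (F3) applies.

Applying (F3) to this system and to its time derivative gives $b\in L^\infty_tH^4$ and $\partial_tb\in L^\infty_tH^3$. So $\nabla_{t,x}\nabla_xb$ is bounded. All the coefficients $a(t,x)$ in $DF_2$ are then bounded, and hence so are those in $F_3$. ∎

## 6. Proof of Theorem 1

For $k=2,3$, put

$$G_k=\mu+\sum_{n=1}^k\varepsilon^nF_n,\qquad S_k=DG_k-\varepsilon^{-1}\mathcal C(G_k).$$

Expand the cubic polynomial $\mathcal C$ and use (1.2):

$$S_3=\varepsilon^3DF_3+O(\varepsilon^3),\qquad S_2=-\varepsilon^2LF_3+O(\varepsilon^3).$$

Each $O(\varepsilon^3)$ is a finite sum of bilinear and trilinear collision terms in $F_1,F_2,F_3$, and is measured in $L^\infty_t(L^2_x\cap L^\infty_x;X_{l-1})$. Proposition 7 gives

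$$\|G_k-\mu\|_\infty\le C\varepsilon,\qquad\|S_3\|_2\le C\varepsilon^3,\qquad\|S_2/\langle v\rangle\|_\infty\le C\varepsilon^2 .$$

It also gives $G_3-G_2=O(\varepsilon^3)$ in both norms.

Suppose the solution exists on $[0,t_1]$ with $\|F-\mu\|_\infty\le\sqrt\varepsilon$. Let $M_2$ and $M_\infty$ be the suprema over $[0,t_1]$ of the two norms of $F-G_3=\varepsilon^3F_R$. Apply (3.1) with $G=G_3$ and (3.2) with $G=G_2$:

$$M_2\le C(1+E)\varepsilon^3+C\varepsilon^2M_\infty,\qquad M_\infty\le C(1+E)\varepsilon^{3/2}+C\varepsilon^{-3/2}M_2 .$$

Insert the first inequality into the second. Since $M_\infty$ is finite, the term $C\sqrt\varepsilon M_\infty$ can be absorbed. We obtain

$$M_2+\varepsilon^{3/2}M_\infty\le C(1+E)\varepsilon^3. \tag{6.1}$$

If $\varepsilon(1+E)\le\varepsilon_0$ with $\varepsilon_0$ small, it follows that

$$\|F(t_1)-\mu(t_1)\|_\infty\le C\varepsilon+C(1+E)\varepsilon^{3/2}\le\tfrac12\sqrt\varepsilon .$$

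The same bound holds at $t_1=0$ by hypothesis. Lemma 5 therefore starts the solution, and extends it from any such $t_1$ by the fixed time $c\varepsilon^{3/2}$, keeping $0\le F\le1$ and $\|F-\mu\|_\infty\le\sqrt\varepsilon$.

After finitely many steps we reach $\tau$. Then (6.1) is the asserted bound, and uniqueness is part of Lemma 5. ∎

## 7. Two complements

Neither is used in the proof of Theorem 1.

### The last clause of (A2) cannot be dropped

Take the constant flow $(\mathfrak f,u,T)=(1,0,1)$. Let $\varphi$ be compactly supported, smooth away from $0$, and equal to $|x|^{15/4}$ near $0$. Then $U=(\partial_2\varphi,-\partial_1\varphi,0)$ is divergence free and lies in $H^4$. The function $\Delta(\partial_1U_2+\partial_2U_1)$ is nonzero and homogeneous of degree $-1/4$ near $0$, so it is unbounded.

Choose $\beta_1(0)=(0,U,0)$ and $\beta_2(0)=0$. Then $F_1=m\,v\cdot U$ for all $t$. Summing over repeated indices,

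$$F_2^\perp+\Lambda(mv_iv_j)\,\partial_jU_i\in\mathcal F^4 .$$

By $O(3)$ invariance, the right side of (5.2) for $n=2$ equals $(0,c_0\Delta U,0)$ modulo $\mathcal H^3$. Here $c_0=\int v_1v_2\Lambda(mv_1v_2)\,dv$, which is positive by (5.1). With $c_1=c_0/\int mv_1^2\,dv$, it follows that

$$\beta_2-(0,c_1t\Delta U,0)\in\mathcal H^3,\qquad F_3+c_1t\,\Lambda(mv_iv_j)\,\partial_j\Delta U_i\in\mathcal F^2 .$$

The function $\Lambda(mv_iv_j)\,\partial_j\Delta U_i$ takes values in a fixed finite-dimensional space of functions of $v$. Its $v_1v_2$ moment is $c_0\Delta(\partial_1U_2+\partial_2U_1)$. Hence $F_3(t)\notin L^\infty_{x,v}$ for $t>0$. Since $F_1$ and $F_2$ are bounded, this is incompatible with having both $0\le F\le1$ and $\|F_R\|_\infty<\infty$.

Admissible initial data nevertheless exist. At $t=0$ all coefficients of $F_1,F_2,F_3$ lie in $H^2$. The $F_n$ do not depend on the choice of $T_m\in(\frac12,1)$. Running Section 5 with $T_m$ near $\frac12$ gives $|F_n(0)|\le a(x)\mu^\theta$ for any prescribed $\theta<1$, with $a\in L^2\cap L^\infty$.

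Let $F^{\rm in}$ be $G_3(0)$ truncated to $[0,1]$. The truncation acts only where $|G_3(0)-\mu|\ge m$. So

$$|F^{\rm in}-G_3(0)|\le\frac{|G_3(0)-\mu|^3}{m^2}\le C\varepsilon^3a(x)\,\mu^{3\theta-2}.$$

For $\theta$ near $1$, this gives a bound $E$ independent of $\varepsilon$. Thus Theorem 1 fails for $s_1=3,4$ without the last clause of (A2).

### The acoustic limit

As in [GJJ, JZ], the acoustic limit follows from the Euler limit. We record it under the hypotheses of Theorem 1 with $s_0=7$ and $s_1=5$. (Theorem 1.2 of [JZ] is printed with $H^4$ data and unweighted norms of the initial remainder, but is deduced there from their Theorem 1.1. We do not claim that printed form.)

Let $\bar\alpha$ correspond to $(\mathfrak f,u,T)=(1,0,1)$. Let $\beta$ solve the acoustic system

$$A_0(\bar\alpha)\partial_t\beta+\sum_jA_j(\bar\alpha)\partial_j\beta=0,\qquad\beta(0)\in H^7 .$$

The Euler system reads $A_0(\alpha)\partial_t\alpha+\sum_jA_j(\alpha)\partial_j\alpha=0$. Give it the datum $\bar\alpha+\delta\beta(0)+O_{H^7}(\delta^2)$. For any $\tau$ and small $\delta$, its solution $\alpha^\delta$ exists on $[0,\tau]$ and satisfies $\alpha^\delta-\bar\alpha=O(\delta)$ in $\mathcal H^7$ [Ka, Ma].

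Then $\alpha^\delta-\bar\alpha-\delta\beta$ solves the acoustic system with datum and source $O(\delta^2)$ in $H^2$. So it is itself $O(\delta^2)$ in $H^2$.

If $E$ and the $H^5$ norms of $\beta_1(0),\beta_2(0)$ are bounded, Theorem 1 applies uniformly in $\delta$ and gives $F-\mu_{\alpha^\delta}=O(\varepsilon)$. Taylor's formula for $\alpha\mapsto\mu_\alpha$ now yields

$$\sup_{[0,\tau]}\Big\|\frac{F-\mu_{\bar\alpha}}\delta-\mu_{\bar\alpha}(1-\mu_{\bar\alpha})\,\beta\cdot\psi\Big\|_{L^2_{x,v}\cap L^\infty_{x,v}}\le C\Big(\frac\varepsilon\delta+\delta\Big).$$
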